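# Maximizing the number of spanning trees by sampling and reweighting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Patterson, Yi and Zhang showed how to add $k$ edges to a connected graph, in nearly linear time independent of $k$, so as to achieve a $1-1/e-\varepsilon$ fraction of the best possible increase in the log-number of spanning trees. Their proof maintains effective resistances under edge insertions by a recursion on approximate Schur complements. We prove the same theorem, with the same running time, without maintaining resistances. After a few greedy steps, our algorithm repeatedly samples a batch of edges and reweights the sampling distribution. The analysis consists of two short lemmas and uses only monotone submodularity. We also give a short proof of the companion hardness theorem.

## 1. Introduction

Let $G$ be a connected graph with $n$ vertices and $m$ edges, and let $Q$ be a set of $q$ candidate edges. Every edge $a$ has a weight $w_a>0$. Let $\mathcal T(G)$ be the sum, over all spanning trees of $G$, of the product of the edge weights. For $S\subseteq Q$ and $1\le k\le q$, put
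$$f(S)=\ln\frac{\mathcal T(G+S)}{\mathcal T(G)},\qquad \mathrm{OPT}=\max_{|S|\le k}f(S).$$
We count real arithmetic operations, including $\exp$ and $\ln$. The notation $\widetilde O$ hides factors polylogarithmic in the size of the instance.

**Theorem 1** (Li, Patterson, Yi and Zhang [LPYZ, Theorem 1.1]). *For $0<\varepsilon\le 1/2$, one can find in time $\widetilde O(m\varepsilon^{-1}+(n+q)\varepsilon^{-3})$ a set $S\subseteq Q$ with $|S|\le k$ such that, with high probability,*
$$f(S)\ge(1-1/e-\varepsilon)\,\mathrm{OPT}.$$

### Previous work

Khosoussi, Sukhatme, Huang and Dissanayake [KSHD] showed that $f$ is monotone and submodular, so the greedy algorithm [NWF] has ratio $1-1/e$. The marginal gains are functions of effective resistances, which can be estimated in nearly linear time in any one fixed graph [SS, DKPRS]. Greedy needs $k$ such computations. The difficulty of Theorem 1 is to remove this factor $k$.

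The only proof I know is that of [LPYZ]. It runs the decreasing-threshold greedy algorithm of [BV]. Each pass is simulated by a divide-and-conquer routine that interleaves edge insertions with approximate Schur complements. The spectral error and the running time are then controlled through the levels of the recursion.

Parallel algorithms for submodular maximization [BS, BRS, EN, CQ] add many elements at once. The known bound for ratio $1-1/e-\varepsilon$ is $O(\varepsilon^{-2}\log q)$ rounds. Even at one resistance computation per round, this misses Theorem 1 by a factor $1/\varepsilon$.

### What is new

We show that, for every monotone submodular function, it suffices to estimate the marginal gains $\widetilde O(1/\varepsilon)$ times (Theorem 2). We can therefore afford to recompute the resistances from scratch each time, and Theorem 1 follows at once. The thresholds, the insertion routine, the Schur complements and the recursion all disappear.

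Sections 2 and 3 contain the whole proof, given a static resistance estimator [DKPRS] that [LPYZ] also uses. The published proof of that estimator involves Schur complements. To avoid hiding them in a citation, Section 4 derives the estimator directly from sparsifiers and Laplacian solvers.

Section 5 is independent of the rest. It proves the hardness results of [LPYZ] by one Taylor expansion, in place of their analysis of path covers, fans and wheels.

**Borrowed ideas.** Random batches come from the parallel algorithms cited above. Multiplying weights by marginal gains is modelled on the multiplicative algorithm for D-optimal design [STT, CCLY]. Mixing in the uniform distribution is the fixed-share device of [HW].

## 2. Submodular maximization with few scans

In this section $f:2^Q\to\mathbb R$ is any monotone submodular function with $f(\emptyset)=0$. This means that the gain $f(a\mid S)=f(S\cup\{a\})-f(S)$ is nonnegative and does not increase as $S$ grows.

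Fix $0<\alpha,\delta\le1/3$. A *scan* of $S$ returns any numbers $g(a)$ satisfying
$$(1-\alpha)f(a\mid S)\le g(a)\le f(a\mid S)\qquad\text{for all }a\in Q.$$
Put $\Lambda=\ln\frac{q}{\alpha\delta}$ and $T=\lceil\Lambda/\alpha\rceil$.

**Theorem 2.** *The algorithm below makes at most $\min(k,3T)$ scans and returns a set $S$ with $|S|\le k$. With probability at least $1-\delta$, it satisfies $f(S)\ge(1-1/e-7\alpha)\,\mathrm{OPT}$.*

Write $k=k_0+bT$ with integers $k_0$ and $b$, where $b=0$ if $k<2T$, and $T\le k_0<2T$ otherwise.

> **Algorithm.** Start with $S=\emptyset$.
>
> 1. Repeat $k_0$ times: scan $S$ and add an element maximizing $g$. Let $B$ be the smallest of these $k_0$ maxima. If $b=0$ or $B=0$, return $S$.
> 2. Let $x$ be the uniform distribution on $Q$. Repeat $T$ times:
>    - add $b$ independent samples from $x$ to $S$;
>    - scan $S$ and put $y(a)=x(a)\,(1-e^{-g(a)/B})$;
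>    - if $y\neq0$, replace $x$ by $(1-\alpha)\,y/\|y\|_1+\alpha/q$.
> 3. Return $S$.

Roughly, each weight is multiplied by the current gain of its element. We use $1-e^{-g/B}$ in place of $g$ so that the normalizing constant also controls the lower tail of the gain of a sample.

The bounds on $|S|$ and on the number of scans are immediate. We prove the bound on $f(S)$.

### The greedy phase

Let $O=\{o_1,\dots,o_k\}$ be an optimal set, and define
$$h_i(S)=(1-\alpha)\,f\bigl(o_i\mid S\cup\{o_1,\dots,o_{i-1}\}\bigr),\qquad U=(1-3\alpha)\,\mathrm{OPT}.$$
Each $h_i(S)$ is nonnegative and nonincreasing in $S$, and $h_i(S)\le g(o_i)$ for every scan $g$ of $S$. The sum over $i$ telescopes to $(1-\alpha)(f(S\cup O)-f(S))$ and is largest at $S=\emptyset$. Hence
$$(1-\alpha)\mathrm{OPT}-f(S)\ \le\ \sum_i h_i(S)\ \le\ (1-\alpha)\mathrm{OPT}.\tag{1}$$

By (1), a greedy step gains at least $\max g\ge(U-f(S))/k$. So the set $S_0$ built in step 1 satisfies
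$$U-f(S_0)\le(1-1/k)^{k_0}\,U\le e^{-k_0/k}\,\mathrm{OPT}.\tag{2}$$
This proves the theorem when $b=0$.

The scan whose maximum is $B$ shows that $h_i(S_0)\le B$ for all $i$. If $B=0$, then (1) proves the theorem.

Now suppose $b,B>0$, and condition on the outcome of step 1. Each greedy step gained at least $B$, so $\mathrm{OPT}\ge TB$. Rescale $f$ and the scans so that $B=1$. Then
$$\mathrm{OPT}\ge T,\qquad\text{and}\qquad h_i(S)\le1\ \text{ for all }S\supseteq S_0.\tag{3}$$

### The sampling phase

Let $x_0$ be uniform. Round $t$ samples from $x_{t-1}$ and produces the set $S_t$, its scan $g_t$, and the distribution $x_t$. Define $\tau_t\ge0$ by
$$e^{-\tau_t}=\sum_a x_{t-1}(a)\,e^{-g_t(a)},$$
so that $\|y\|_1=1-e^{-\tau_t}$ in round $t$.

The first lemma says that a sample is worth at least about $\tau_t$. The second says that $\tau_t$ matches the guarantee of a greedy step, up to the change in a bounded potential.

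**Lemma 3.** *Let $\xi_t=b\tau_t-\bigl(f(S_t)-f(S_{t-1})\bigr)$. Given the first $t-1$ rounds, $\mathbb E\,e^{\xi_t}\le1$.*

*Proof.* Add the $b$ samples one at a time. Let $Y_j$ be the gain of the $j$th sample, and let $\mu_j$ be the expectation of $e^{-Y_j}$ given everything before that sample. The set $S$ to which the sample is added lies inside $S_t$, so $f(a\mid S)\ge g_t(a)$ for all $a$. Thus, on every outcome,
$$\mu_j=\sum_a x_{t-1}(a)\,e^{-f(a\mid S)}\le e^{-\tau_t}.$$
Hence $e^{\xi_t}\le\prod_{j=1}^b(e^{-Y_j}/\mu_j)$. Each factor has conditional expectation $1$, so the product has expectation $1$. ∎

**Lemma 4.** *Let $\Phi_t=\sum_i\bigl(e^{h_i(S_t)}-1\bigr)\ln\frac1{x_t(o_i)}$. Then $0\le\Phi_t\le2\Lambda\,\mathrm{OPT}$ for $t\geq 0$, and for $t\ge1$,*
$$k\tau_t\ \ge\ U-f(S_t)+\Phi_t-\Phi_{t-1}.$$

*Proof.* Write $h_i=h_i(S_t)$ and $c_i=e^{h_i}-1$. By (3) we have $c_i\le2h_i$, so (1) gives $\sum_i c_i\le2(1-\alpha)\mathrm{OPT}$. Since $\alpha/q\le x_t(o_i)\le1$, the bounds on $\Phi_t$ follow.

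Suppose $h_i>0$. Then
$$\ln\frac{(1-\alpha)\,x_{t-1}(o_i)}{x_t(o_i)}\ \le\ \ln(1-e^{-\tau_t})-\ln(1-e^{-h_i})\ \le\ \frac{\tau_t-h_i}{c_i}.$$
The first inequality follows from the update rule and $g_t(o_i)\ge h_i$. The second holds because $\ln(1-e^{-u})$ is concave, with derivative $1/(e^u-1)$. Rearranging,
$$\tau_t\ \ge\ h_i+c_i\ln(1-\alpha)+c_i\ln\frac1{x_t(o_i)}-c_i\ln\frac1{x_{t-1}(o_i)}.$$
This also holds when $h_i=0$, since the right side is then $0$.

Sum over $i$, and bound the four terms on the right in turn.

- The first sums to at least $(1-\alpha)\mathrm{OPT}-f(S_t)$, by (1).
- The second sums to at least $-2\alpha\,\mathrm{OPT}$, since $\ln(1-\alpha)\ge-\alpha/(1-\alpha)$.
- The third sums to $\Phi_t$.
- The fourth sums to at least $-\Phi_{t-1}$, since $h_i(S_t)\le h_i(S_{t-1})$. ∎

### Proof of Theorem 2

Put $\eta=b/k$. Then $\eta T=1-k_0/k\le1$, so $\eta\le\eta\Lambda\le\alpha$. Define the corrected gap
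$$\Delta_t=U-f(S_t)+\eta\Phi_t-2\alpha\,\mathrm{OPT}.$$
The bounds on $\Phi_t$ give
$$U-f(S_t)-2\alpha\,\mathrm{OPT}\ \le\ \Delta_t\ \le\ U-f(S_t).\tag{4}$$
By Lemma 4 multiplied by $\eta$, and then by (4),
$$\Delta_t-\Delta_{t-1}\ \le\ \xi_t-\eta\,(U-f(S_t))\ \le\ \xi_t-\eta\Delta_t.$$
Jensen's inequality and Lemma 3 now give
$$\bigl(\mathbb E\,e^{\Delta_t}\bigr)^{1+\eta}\le\mathbb E\,e^{(1+\eta)\Delta_t}\le\mathbb E\,e^{\Delta_{t-1}+\xi_t}\le\mathbb E\,e^{\Delta_{t-1}}.$$
Iterate this. Using (4), (2), $\ln(1+\eta)\ge\eta-\eta^2$ and $\eta^2T\le\alpha$, we obtain
$$\ln\mathbb E\,e^{\Delta_T}\le(1+\eta)^{-T}\Delta_0\le e^{-\eta T+\alpha}\,e^{-k_0/k}\,\mathrm{OPT}=e^{\alpha-1}\,\mathrm{OPT}\le(1/e+\alpha)\,\mathrm{OPT}.$$
By (3), $\ln(1/\delta)\le\Lambda\le\alpha T\le\alpha\,\mathrm{OPT}$. Markov's inequality therefore gives $\Delta_T\le(1/e+2\alpha)\mathrm{OPT}$ with probability at least $1-\delta$. In that event, (4) gives $f(S_T)\ge(1-1/e-7\alpha)\mathrm{OPT}$. ∎

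## 3. Proof of Theorem 1

In a connected graph $G$ with Laplacian $L$, the effective resistance between $u$ and $v$ is $R_G(u,v)=\chi^{\mathsf T}L^+\chi$, where $\chi=\mathbf 1_u-\mathbf 1_v$. We need one fact about a single, fixed graph. It is reproved in Section 4.

**Fact 5** ([DKPRS, Theorem 2.3]). *Given a connected weighted graph with $n$ vertices and $m$ edges, $q$ vertex pairs, and $0<\theta\le1/2$, one can estimate all $q$ effective resistances within a factor $1\pm\theta$, with high probability, in time $\widetilde O(m+(n+q)\theta^{-2})$.*

Return to $f(S)=\ln(\mathcal T(G+S)/\mathcal T(G))$. The matrix-tree theorem and the matrix determinant lemma give
$$f(a\mid S)=\ln\bigl(1+w_aR_{G+S}(a)\bigr)\qquad(a\notin S).$$
Adding edges cannot increase a resistance, so $f$ is monotone and submodular.

To scan $S$, apply Fact 5 to $G+S$ with $\theta=\alpha/2$, and divide the estimates by $1+\theta$. This gives numbers $\hat R$ with $(1-\alpha)R_{G+S}\le\hat R\le R_{G+S}$. Put $g(a)=\ln(1+w_a\hat R(a))$ for $a\notin S$, and $g(a)=0$ for $a\in S$. Concavity gives $\ln(1+(1-\alpha)u)\ge(1-\alpha)\ln(1+u)$ for $u\geq 0$, so $g$ is a scan. Since $G+S$ has at most $m+q$ edges, the scan costs $\widetilde O(m+(n+q)\alpha^{-2})$.

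Apply Theorem 2 with $\alpha=\varepsilon/7$ and $\delta=1/\mathrm{poly}(n)$. The number of scans is $O(\varepsilon^{-1}\log(nq))$: use the bound $3T$ if $\varepsilon\ge1/q$, and the bound $k\le q$ otherwise. The remaining work is $\widetilde O(q)$ per scan. The total time is $\widetilde O(m\varepsilon^{-1}+(n+q)\varepsilon^{-3})$.

Finally, a scan may fail. Theorem 2 applies to the idealized run in which every failed scan is replaced by the exact gains. By a union bound over the at most $k$ scans, the actual run equals the idealized run with high probability. ∎

## 4. Static resistances without Schur complements

A reader content to quote Fact 5 may skip this section. Write $A\approx_\theta A'$ for $(1-\theta)A'\preceq A\preceq(1+\theta)A'$. We use two classical primitives. Each takes the Laplacian $L$ of a connected weighted graph with $n$ vertices and $m$ edges, and succeeds with high probability.

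- **Sparsifier** [ST11, SS]. In time $\widetilde O(m+n\theta^{-2})$, one can find a Laplacian $M\approx_\theta L$ with $\widetilde O(n\theta^{-2})$ edges.
- **Solver** [ST14, KS]. There is a symmetric linear operator $Z\approx_\theta L^+$ that can be set up, and applied to any vector, in time $\widetilde O(m\log(1/\theta))$.

The proof combines the random-sign sketch of [SS] with multilevel Monte Carlo [Gi].

*Proof of Fact 5.* If $\theta<1/n$, compute $L^+$ exactly in time $O(m+n^3)$. Otherwise we may assume $\theta=2^{-J}$ with $J=O(\log n)$. It suffices to achieve relative error $O(\theta)$.

For $1\le j\le J$, apply the solver to a sparsifier, both with accuracy $2^{-j}/4$. This gives $Z_j\approx_{2^{-j}}L^+$, which can be applied in time $\widetilde O(4^jn)$. Put $Z_0=0$. Also take a sparsifier $M\approx_{1/2}L$ and a solver $W\approx_\theta M^+$. Fix all these operators.

Write $M=\sum_a w'_a\chi_a\chi_a^{\mathsf T}$ as a sum over its $\widetilde O(n)$ edges. Let $z=\sum_a\pm\sqrt{w'_a}\,\chi_a$ with independent uniform signs, so that $\mathbb E\,zz^{\mathsf T}=M$. For a pair with vector $\chi$ and resistance $R$, define
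$$X_j=\bigl(\chi^{\mathsf T}(Z_j-Z_{j-1})z\bigr)\,\bigl(\chi^{\mathsf T}Wz\bigr).$$
One sample of $X_j$, for all $q$ pairs at once, costs $\widetilde O(4^jn+q)$.

For the analysis, work on $\mathbf 1^\perp$ in coordinates where $L=I$. There $R=\|\chi\|^2$, and
$$\|Z_j-I\|\le2^{-j}\quad(0\le j\le J),\qquad \|M\|,\|W\|=O(1),\qquad\|MW-I\|=O(\theta).$$
The expectations telescope:
$$\sum_{j=1}^J\mathbb E X_j=\chi^{\mathsf T}Z_JMW\chi=(1\pm O(\theta))R.$$
The two factors of $X_j$ have second moments $O(4^{-j}R)$ and $O(R)$. Each factor is a linear combination of independent signs, so its fourth moment is at most three times the square of its second moment. By Cauchy–Schwarz, $\mathbb E X_j^2=O(4^{-j}R^2)$.

For each $j$, average $J4^{J-j}$ fresh samples of $X_j$, and add the $J$ averages. The result has variance $O(4^{-J}R^2)=O(\theta^2R^2)$ and costs $\widetilde O((n+q)4^J)$. By Chebyshev's inequality, it equals $(1\pm O(\theta))R$ with probability at least $3/4$. The median of $O(\log(nq))$ repetitions is this accurate for all pairs, with failure probability $1/\mathrm{poly}(nq)$. ∎

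## 5. Hardness

**Theorem 6** ([LPYZ, Theorems 1.3 and 1.4]). *There are constants $c,d>0$ such that both of the following tasks are NP-hard, even when $G+Q$ is simple and unweighted:*

1. *finding $S\subseteq Q$ with $|S|\le k$ and $f(S)>(1-c)\,\mathrm{OPT}$;*
2. *finding $S\subseteq Q$ with $|S|\le k$ and $\mathcal T(G+S)>(1+d)^{-n}\,\mathcal T(G+O)$, where $O$ is optimal.*

We encode independent sets in principal minors, an idea used in [KLQ]. For some constant $\gamma>0$, it is NP-hard to approximate the maximum independent set in 3-regular graphs within a factor $1-\gamma$.

This follows from the result of [AK] for maximum degree 3. To fill one unit of missing degree at a vertex, join it to the subdivision vertex of a new copy of $K_4$ with one edge subdivided. Each copy raises the independence number by exactly 2, and the number of copies is at most 12 times the original independence number.

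*Proof.* Let $H$ be a 3-regular graph with $N$ vertices and Laplacian $L$. Let $\ell$ be a large integer constant, and put $s=2/\ell$.

Form $G$ by replacing each edge of $H$ with a path of length $\ell$, and joining each vertex of $H$ to a new root $r$ by a path of length 2. The candidates are the edges $rv$ for $v\in V(H)$. Identify a set of candidates with a set $S\subseteq V(H)$, and let $e_H(S)$ be the number of edges of $H$ inside $S$.

Delete the row and column of $r$ from the Laplacian of $G$, and invert. By the series law for resistors, the $V(H)$-block of this inverse is
$$K=\bigl(\tfrac12I+\tfrac1\ell L\bigr)^{-1}=2(I+sL)^{-1}.$$
The matrix determinant lemma gives $f(S)=\ln\det(I+K_S)$, where the subscript denotes a principal submatrix. Since $\|L\|\le6$, we can write $I+K=3(I+E)$ with
$$E=-\tfrac23sL+\tfrac23s^2L^2+O(s^3)$$
in operator norm. All implied constants in this proof are absolute.

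We have $L_{vv}=3$, $(L^2)_{vv}=12$ and $\operatorname{tr}\bigl((L_S)^2\bigr)=9|S|+2e_H(S)$. Therefore
$$\begin{aligned}f(S)&=|S|\ln3+\operatorname{tr}E_S-\tfrac12\operatorname{tr}\bigl((E_S)^2\bigr)+O(s^3|S|)\\&=|S|\,(\ln3-2s+6s^2)-\tfrac49s^2\,e_H(S)+O(s^3|S|).\end{aligned}\tag{5}$$

Let $k$ be the independence number of $H$; the reduction tries all $N$ possible values. Suppose we find a feasible $S$ with
$$\mathrm{OPT}-f(S)\le s^3k.\tag{6}$$
Pad $S$ to size $k$, which preserves (6). Comparing (5) for $S$ with (5) for an independent $k$-set gives $e_H(S)=O(sk)$. Choose $\ell$ large enough that this bound is at most $\gamma k$. Deleting one endpoint of each edge inside $S$ leaves an independent set of size at least $(1-\gamma)k$. So achieving (6) is NP-hard.

Finally, $K\preceq2I$ gives $\mathrm{OPT}\le k\ln3$, and $k\ge N/4$ gives $n\le2\ell N\le8\ell k$. With $c=s^3/\ln3$ and $\ln(1+d)=s^3/(8\ell)$, a solution to either task satisfies (6). ∎
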